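\documentclass[aps,pra,onecolumn,tightenlines]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\bra#1{{\langle#1|}}
\def\ket#1{{|#1\rangle}}
\def\expect#1{{\langle#1\rangle}}
\def\projX{{\hat{\cal P}_{X}}}
\def\E{\mathbb{E}}
\def\gE{\gamma_{\rm E}}

\begin{document}
\title{An integrated likelihood ratio maximizes single-photon probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum dot becomes a better single-photon source if it is monitored and the record is used to switch off the pump. The switching rules studied so far are heuristic and have been assessed numerically. We find the optimal rule. In the Markov chain description of the source, the posterior odds of ``ground state, one photon out'' against ``ground state, no photon out'' increase along every measurement record. Stopping when these odds reach a constant maximizes the single-photon probability under any bound on the multi-photon probability, for all rates, losses, monitoring efficiencies and deadlines. Without loss, no feedback modulation of the pump does better, and we obtain the smallest possible error for strong monitoring. We also extend the rule to the full stochastic master equation. There, no other stopping rule can reduce the probability of failing to inject exactly one excitation by more than a fraction $\Omega/(\kappa+\Omega)$, where $\Omega$ is the pumping rate and $\kappa$ the cavity decay rate.
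\end{abstract}

\maketitle

\section{Introduction}

Photonic quantum technologies, and linear optical quantum computation in particular, need sources that deliver one photon per trigger \cite{LOQC}. Quantum dots in microcavities are among the leading candidates, and they can be driven electrically, which is attractive for integration \cite{QD}. An electrical pump is incoherent and may be slow. A short pulse then often fails to excite the dot, while a long one often excites it twice.

Raghunathan and Brun \cite{RB10} proposed to ease this conflict by monitoring the dot and ending the pulse once the record indicates an excitation. Their goal, which we adopt, is to maximize the single-photon probability $p(1)$ subject to a bound on the multi-photon probability $p(2+)$. They found in simulations that a cumulative sum (CUSUM) test beats a preset timer at low and intermediate noise, but loses to it at high noise. They also derived a Bayesian filter for a Markov chain model, and suggested stopping when the posterior multi-photon probability reaches the bound. Lanka and Brun \cite{LB23} later combined a threshold on the instantaneous signal with a cutoff time. They showed numerically that this improves on open-loop pumping, and noted that it is not optimal. To our knowledge, neither the best rule nor the limit on what feedback can achieve has been determined.

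Related problems are well known in statistics. Shiryaev \cite{Shiryaev63} minimized the mean delay in detecting a permanent change. Bojdecki \cite{Bojdecki79} maximized the probability of stopping close to a change, and Szajowski \cite{Szajowski09} that of stopping between two changes. For a detection window of several samples, Tajer and Heydari \cite{Tajer26} recently obtained an optimal rule whose boundary depends on the state of the filter. Time integrals of likelihood ratios also appear in the readout of a decaying qubit \cite{readout}. Our problem differs in that the window for success opens at one excitation and closes at the next, with a hidden decay in between.

In this work we show that this problem has an exact solution with a constant threshold. The reason is that one ratio of posterior probabilities can only grow, whatever the noise does. This places the problem in the ``monotone case'' of optimal stopping \cite{monotone}. Using the same ratio as a clock, and a comparison argument of the kind introduced by Ikeda and Watanabe \cite{IW77}, we then show that pausing or weakening the pump of a lossless source never helps. Finally, we carry the rule over to the coherent dot-cavity system with an explicit bound on its distance from the optimum. All results are analytical.

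\subsection{Overview of the paper}
Section~\ref{sec:led} recalls the device. Section~\ref{sec:system} gives the two models and the optimization problem. In Sec.~\ref{sec:algorithm} we construct the decision statistic and prove that it increases. The results are in Sec.~\ref{sec:results}: optimality among stopping rules (Sec.~\ref{sec:stop}), optimality among all pump controls (Sec.~\ref{sec:mod}), and the bound for the master equation (Sec.~\ref{sec:coh}). We then evaluate the optimum (Sec.~\ref{sec:perf}), compare it with CUSUM (Sec.~\ref{sec:cusumperf}), and discuss monitoring efficiency (Sec.~\ref{sec:eff}).

\section{Single-photon light emitting diode}
\label{sec:led}

The device is that of Refs.~\cite{RB10,LB23}. A quantum dot sits in the junction of a diode and couples to a leaky cavity. Under forward bias, carriers enter the dot at random times. We call such an event an {\it injection}. Coulomb blockade forbids a second injection while the dot is excited, but once the dot has relaxed it can be excited again. A weak measurement gives a noisy signal of the dot's state, and a circuit sets the bias from this signal. The circuit should remove the bias after the first injection and before the second. It has no access to the emitted light, and we neglect its latency.

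\section{System modeling and parameter regime}
\label{sec:system}

\subsection{The system}

The dot has states $\ket{G}$ and $\ket{X}$, with $\hat\sigma^-=\ket{G}\bra{X}$ and $\projX=\ket{X}\bra{X}$. It couples to the cavity mode through $\hat H=i\hbar g(\hat a^\dagger\hat\sigma^- -\hat a\hat\sigma^+)$, with $g>0$. The initial state is $\ket{G,0}$, where the second label counts cavity photons. The stochastic master equation (SME) of Ref.~\cite{RB10} reads
\begin{align}
d\rho&={\cal L}\rho\,dt+\sqrt{\eta\gamma}\,\bigl(\projX\rho+\rho\projX-2\expect{\projX}\rho\bigr)dW,\label{eq:sme}\\
{\cal L}\rho&=-\frac{i}{\hbar}[\hat H,\rho]+\bigl(\Gamma{\cal H}[\hat\sigma^-]+\kappa{\cal H}[\hat a]+\gamma{\cal H}[\projX]+\omega_t{\cal H}[\hat\sigma^+]\bigr)\rho,\nonumber
\end{align}
where ${\cal H}[\hat A]\rho=\hat A\rho\hat A^\dagger-\{\hat A^\dagger\hat A,\rho\}/2$. The rates $\Gamma$, $\kappa$, $\gamma$ and $\omega_t$ describe loss, cavity leakage, dephasing and pumping, and $\eta$ is the monitoring efficiency. We count jumps of $\hat a$ in place of keeping an external mode, and we do not truncate the cavity. The measurement record is
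\begin{equation}
dY=\sqrt{s}\,\expect{\projX}\,dt+dW,\qquad s=4\eta\gamma>0 .
\label{eq:record}
\end{equation}
References~\cite{RB10,LB23} write a signal with $\eta\gamma$ in place of $4\eta\gamma$. That signal can be computed from $Y$, so rules based on it are included below.

We use the standard linear form of filtering \cite{filtering}. Let $\E$ denote expectation under a reference measure that makes $Y$ a Wiener process. The unnormalized state obeys
\begin{equation}
d\tilde\rho={\cal L}\tilde\rho\,dt+\tfrac12\sqrt{s}\,(\projX\tilde\rho+\tilde\rho\projX)\,dY .
\label{eq:linear}
\end{equation}
It splits into positive blocks labeled by the numbers of jumps that have occurred. The physical probability of a block is the $\E$-average of its trace.

\subsection{Parameter regime}

When $\kappa$ is large compared with $g$ and the pumping rate, one usually eliminates the cavity and works with a Markov chain. The dot jumps from $G$ to $X$ at rate $\omega_t$. It returns to $G$ at rate $r>0$ with a photon, or at rate $\Gamma$ without one. The record has drift $\sqrt s$ in $X$ and no drift in $G$. Reference~\cite{RB10} uses this chain with $r=4g^2/\kappa$ and $\Gamma=0$. We leave $r$, $\Gamma$ and $s$ arbitrary, so that imperfect collection can be included in $\Gamma$.

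We treat the chain and the SME as two separate models. No result for the SME relies on the elimination.

\subsection{The optimization problem}

A {\it controller} chooses $\omega_t\in[0,\Omega]$ from the record up to time $t$, possibly with independent randomness. The pump must be off after a deadline $T\in(0,\infty]$. A {\it stopping rule} is a controller that pumps at the full rate $\Omega$ until a stopping time $\tau\le T$, and not afterwards. Timers and the rules proposed in Refs.~\cite{RB10,LB23} are stopping rules.

We wish to maximize $p(1)$ subject to $p(2+)\le\epsilon$, where $\epsilon>0$ and the probabilities refer to the final photon count. For $h>0$ define the cost $J_h=h\,p(0)+p(2+)$. Then
\begin{equation}
p(1)=1-\frac{J_h}{h}+\Bigl(\frac1h-1\Bigr)p(2+).
\label{eq:lagrange}
\end{equation}
A minimizer of $J_h$ therefore solves the problem, provided that
\begin{equation}
h<1\ \text{ and }\ p(2+)=\epsilon,\qquad\text{or}\qquad h=1\ \text{ and }\ p(2+)\le\epsilon .
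\label{eq:choice}
\end{equation}

\section{Stopping algorithm}
\label{sec:algorithm}

\subsection{The CUSUM benchmark}

The log-likelihood ratio of a dot that stays in $X$ against one that stays in $G$ is
\begin{equation}
S_t=\sqrt s\,Y_t-st/2 .
\end{equation}
CUSUM \cite{Page54,RB10} stops the pump when $S_t-\min_{t'\le t}S_{t'}$ reaches a threshold $A$. This statistic relaxes once the dot has decayed, so it forgets an excitation that it narrowly missed. The statistic we now construct keeps that evidence.

\subsection{Posterior odds for the Markov chain}

Let $\pi_n$ and $u_n$ be the unnormalized weights of $G$ and $X$ with $n$ photons emitted. Initially $\pi_0=1$ and the other weights vanish. While the pump is on,
\begin{equation}
\begin{aligned}
d\pi_0&=(-\Omega\pi_0+\Gamma u_0)\,dt,\\
d\pi_1&=(-\Omega\pi_1+ru_0+\Gamma u_1)\,dt,\\
du_n&=[\Omega\pi_n-(r+\Gamma)u_n]\,dt+\sqrt s\,u_n\,dY .
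\end{aligned}
\label{eq:filter}
\end{equation}
Since $\pi_0\ge e^{-\Omega t}>0$, we may define
\begin{equation}
y=\frac{\pi_1}{\pi_0},\qquad \frac{dy}{dt}=\frac{w}{\pi_0^2},\qquad w=\pi_0(ru_0+\Gamma u_1)-\Gamma\pi_1u_0 .
\end{equation}
The sign of $w$ is not evident when $\Gamma>0$. However, when we differentiate $w$ using Eq.~(\ref{eq:filter}), the terms $\pm\Gamma u_0(ru_0+\Gamma u_1)$ cancel, as do the terms $\pm\Omega\Gamma\pi_0\pi_1$. What remains is
\begin{equation}
dw=[\Omega r\pi_0^2-(\Omega+r+\Gamma)w]\,dt+\sqrt s\,w\,dY .
\end{equation}
With $w_0=0$, the solution is
\begin{equation}
w_t=\Omega r\int_0^t\pi_0(t')^2\,e^{S_t-S_{t'}-(\Omega+r+\Gamma)(t-t')}\,dt'>0\qquad(t>0).
\end{equation}
Thus {\it $y$ is strictly increasing along every record}. The {\it odds rule} stops the pump at
\begin{equation}
\tau_h=\min\bigl(T,\ \inf\{t:y_t\ge h\}\bigr).
\label{eq:rule}
\end{equation}

For $\Gamma=0$ the rule is especially simple. Put $x=u_0/\pi_0$. For any controller, Eq.~(\ref{eq:filter}) with $\omega_t$ in place of $\Omega$ gives
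\begin{equation}
dx=[\omega_t(1+x)-rx]\,dt+\sqrt s\,x\,dY,\qquad dy=rx\,dt .
\label{eq:xy}
\end{equation}
At full pumping,
\begin{equation}
x_t=\Omega\int_0^te^{S_t-S_{t'}+(\Omega-r)(t-t')}\,dt' .
\label{eq:x}
\end{equation}
This is a likelihood ratio of Shiryaev's type, and the threshold is applied to its time integral. The circuit stores two numbers, as it does for CUSUM. In the notation of Ref.~\cite{RB10}, it stops when $p_2/p_0$ reaches $h$.

\subsection{Posterior odds for the master equation}

Now split $\tilde\rho$ according to the number of injections, with the pump on. The block with no injection is $e^{-\Omega t}\ket{G,0}\bra{G,0}$. Divide the block with one injection by $e^{-\Omega t}$. Call its populations in $\ket{X,0}$, $\ket{G,1}$ and $\ket{G,0}$ respectively $x$, $z$ and $\phi$, and let $c$ be the coherence between the first two states. All four are real and start at zero. Equation~(\ref{eq:linear}) gives, exactly,
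\begin{equation}
\begin{aligned}
dx&=[\Omega+(\Omega-\Gamma)x-2gc]\,dt+\sqrt s\,x\,dY,\\
dc&=[g(x-z)-\tfrac12(\kappa+\gamma+\Gamma-\Omega)c]\,dt+\tfrac12\sqrt s\,c\,dY,\\
dz&=(2gc-\kappa z)\,dt,\\
d\phi&=(\kappa z+\Gamma x)\,dt .
\end{aligned}
\label{eq:qfilter}
\end{equation}
A second injection can occur from $z$ or from $\phi$. The sum $z+\phi$ need not increase, because the dot can reabsorb the photon. We use instead
\begin{equation}
y_t=\int_0^t[(\kappa+\Omega)z+\Gamma x]\,dt'=\phi_t+R_t,\qquad R_t=\Omega\int_0^tz\,dt' .
\label{eq:qy}
\end{equation}
Positivity of the block gives $x,z\ge0$ and $c^2\le xz$, so $y$ cannot decrease. If $y$ were constant on an interval, then $z$ and $c$ would vanish there. The equation for $c$ would force $x=0$, contradicting the equation for $x$. Hence $y$ is again strictly increasing, and we define the odds rule for the SME by Eq.~(\ref{eq:rule}) with this $y$.

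\section{Results}
\label{sec:results}

In both models $\tau_h$ is a continuous nondecreasing function of $h$ on each record, and it tends to zero with $h$. By dominated convergence in Eqs.~(\ref{eq:probs}) and (\ref{eq:qprobs}) below, the constrained probability has the same properties. A threshold satisfying Eq.~(\ref{eq:choice}) therefore always exists. It is the only adjustable parameter of the rule.

\subsection{Optimal stopping}
\label{sec:stop}

\noindent{\bf Result 1.} {\it Consider the Markov chain with any $\Omega$, $r$, $\Gamma$, $s$, $T$ and $\epsilon$. The odds rule, with $h$ chosen by Eq.~(\ref{eq:choice}), maximizes $p(1)$ among all stopping rules with $p(2+)\le\epsilon$. Any such rule that differs from it with positive probability has strictly smaller $p(1)$.}
\medskip

An injection made when $n$ photons have been emitted yields photon number $n+1$ with probability $b=r/(r+\Gamma)$, whatever the controller does next. The count passes from $n$ to $n+1$ at most once. For any stopping rule, therefore,
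\begin{equation}
1-p(0)=b\,\Omega\,\E\!\int_0^\tau\!\pi_0\,dt,\qquad p(2+)=b\,\Omega\,\E\!\int_0^\tau\!\pi_0\,y\,dt .
\label{eq:probs}
\end{equation}
It follows that $J_h(\tau)=h-b\,\Omega\,\E\int_0^\tau\pi_0(h-y)\,dt$. The integrand is positive before $\tau_h$ and negative between $\tau_h$ and $T$. Hence, for every $h>0$,
\begin{equation}
J_h(\tau)-J_h(\tau_h)=b\,\Omega\,\E\int_{\min(\tau,\tau_h)}^{\max(\tau,\tau_h)}\pi_0\,|h-y|\,dt .
\label{eq:regret}
\end{equation}
The right side is positive unless $\tau=\tau_h$ almost surely. Together with Eq.~(\ref{eq:lagrange}), this proves Result~1.

\subsection{Pump modulation}
\label{sec:mod}

A general controller can do more than stop. It might pause when the signal is ambiguous, watch the dot, and resume if the signal fades. This freedom gives no advantage.

\medskip
\noindent{\bf Result 2.} {\it For the Markov chain with $\Gamma=0$, the rule of Result~1 maximizes $p(1)$ among all controllers with $p(2+)\le\epsilon$.}
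\medskip

By Eq.~(\ref{eq:lagrange}) it suffices to show that no controller has a cost below $J_h(\tau_h)$ when $h\le1$. Take $T<\infty$, and suppose for now that the dot starts in $X$ with a small probability $q>0$. Then $x_0=q/(1-q)$, $y_0=0$, and $x_t>0$ for all $t$.

We first rewrite the cost. For any controller $J_h=\E K_T$, where
\begin{equation}
K_t=h\pi_0(t)+\int_0^t\omega\pi_1\,dt'=(h-y_t)\pi_0(t)+r\int_0^tu_0\,dt' .
\end{equation}
Let $\zeta$ be the time (\ref{eq:rule}), computed from this controller's $y$. We have $dK=-\omega\pi_0(h-y)\,dt$, and $y$ increases by Eq.~(\ref{eq:xy}). Thus $K_T\ge K_\zeta$, with equality if the pump is off after $\zeta$.

Equation~(\ref{eq:filter}) also gives $\pi_0+u_0=Me^{-\Theta}$, where
\begin{equation}
d\Theta=\frac{rx}{1+x}\,dt,\qquad dM=\frac{\sqrt s\,x}{1+x}\,M\,dY,\qquad \Theta_0=0,\quad M_0=1 .
\end{equation}
Since $x/(1+x)$ is bounded, $M$ is a martingale. Let $\E'$ denote expectation under the measure with density $M$. Using $\pi_0=Me^{-\Theta}/(1+x)$ and $ru_0\,dt=Me^{-\Theta}d\Theta$, we find
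\begin{equation}
J_h\ge\E K_\zeta=\E'k_\zeta,\qquad k=1-e^{-\Theta}\Bigl(1-\frac{h-y}{1+x}\Bigr).
\label{eq:k}
\end{equation}
For $0\le y\le h\le1$, the function $k$ is nondecreasing in $\Theta$ and nonincreasing in $x$.

Next we use $y$ as the clock. Define
\begin{equation}
\delta=2r/s,\qquad\alpha=2\Omega/s,\qquad v=y/\delta,
\end{equation}
so that $dv=(s/2)x\,dt$. By Girsanov's theorem, $Y$ has drift $\sqrt s\,x/(1+x)$ under the new measure. After the change of clock, Eq.~(\ref{eq:xy}) becomes
\begin{equation}
dx=D_\omega(x)\,dv+\sqrt{2x}\,dB,\qquad D_\omega(x)=\frac{2\omega}{s}\Bigl(1+\frac1x\Bigr)-\delta+\frac{2x}{1+x},
\label{eq:clock}
\end{equation}
with
\begin{equation}
\Theta=\delta\int_0^v\frac{dv'}{1+x},\qquad t=\frac2s\int_0^v\frac{dv'}{x}.
\label{eq:Theta}
\end{equation}
Here $B$ is a Wiener process in $v$, which we continue with independent increments beyond the stopping time $v_\zeta=y_\zeta/\delta$. On this clock the control only adds to the drift of $x$.

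Let $x^*$ solve Eq.~(\ref{eq:clock}) with $\omega=\Omega$, the same $B$ and the same initial value. Stars will mark quantities computed from $x^*$. This process does not explode, and by Feller's test the drift $\alpha/x$ prevents it from reaching zero. It\^o's formula gives
\begin{equation}
d\sqrt x=\frac{2D_\omega(x)-1}{4\sqrt x}\,dv+\frac{dB}{\sqrt2}.
\end{equation}
The noise cancels in $\sqrt{x^*}-\sqrt x$. The drift is locally Lipschitz on $(0,\infty)$ and increases with $\omega$, so Gronwall's inequality gives $x^*\ge x$ for $v\le v_\zeta$. By Eq.~(\ref{eq:Theta}), $\Theta^*\le\Theta$ and $t^*\le t$.

This has two consequences. First, $k^*\le k$ at $v_\zeta$. Second, $v_\zeta\le v^*$, where $v^*$ is the first value of $v$ at which $y=h$ or $t^*=T$. Moreover, for $v\le h/\delta$ the process $k^*$ lies in $[0,1]$, and It\^o's formula shows that its drift is
\begin{equation}
-\frac{\alpha\,e^{-\Theta^*}(h-y)}{x^*(1+x^*)}\le0 .
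\end{equation}
It is therefore a supermartingale, and optional stopping gives
\begin{equation}
J_h\ge\E'k(v_\zeta)\ge\E'k^*(v_\zeta)\ge\E'k^*(v^*).
\end{equation}
By the case of equality in Eq.~(\ref{eq:k}), the last term is the cost of pumping at full rate until $y=h$ or $t=T$. So for $q>0$ there is a stopping rule at least as good as every controller.

It remains to remove the two restrictions. The cost of a fixed controller is affine in $q$ with values in $[0,1]$, so it differs by at most $q$ from its value at $q=0$. At $q=0$, Eq.~(\ref{eq:regret}) then shows that every controller costs at least $J_h(\tau_h)-2q$, and we let $q\to0$. If there is no deadline, we cut the controller off at a finite time and let that time grow. Then $p(0)$ and $p(2+)$ converge monotonically to their original values, and the bound persists. This proves Result~2.

\subsection{Coherent dot-cavity dynamics}
\label{sec:coh}

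For the SME, let $P_0$, $P_1$ and $P_{2+}$ be the probabilities of zero, one, and two or more injections. When $\Gamma=0$ every injection yields a photon, and these are $p(0)$, $p(1)$ and $p(2+)$. When $\Gamma>0$ we still have $p(2+)\le P_{2+}$.

\medskip
\noindent{\bf Result 3.} {\it Consider the SME with any parameters and any deadline. Let $P^*_n$ be the probabilities for the odds rule, with $h$ chosen by Eq.~(\ref{eq:choice}) applied to $P_{2+}$. Every stopping rule with $P_{2+}\le\epsilon$ satisfies}
\begin{equation}
P_1\le P_1^*+\theta P_0^*,\qquad\theta=\frac{\Omega}{\kappa+\Omega}.
\label{eq:qbound}
\end{equation}
{\it In particular, $1-P_1\ge(1-\theta)(1-P_1^*)$.}
\medskip

For any stopping rule,
\begin{equation}
P_0=\E e^{-\Omega\tau},\qquad P_{2+}=\Omega\,\E\int_0^\tau e^{-\Omega t}(z+\phi)\,dt .
\label{eq:qprobs}
\end{equation}
Substituting $\Omega z\,dt=dR$ and integrating by parts gives
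\begin{equation}
P_{2+}=\Omega\,\E\int_0^\tau e^{-\Omega t}y\,dt+\E\bigl[e^{-\Omega\tau}R_\tau\bigr],
\label{eq:parts}
\end{equation}
where the boundary term is taken to be zero if $\tau=\infty$. Hence
\begin{equation}
hP_0+P_{2+}=h-\Omega\,\E\int_0^\tau e^{-\Omega t}(h-y)\,dt+\E\bigl[e^{-\Omega\tau}R_\tau\bigr].
\end{equation}
Since $y$ increases, $\tau_h$ minimizes the sum of the first two terms. The last term is nonnegative for every rule. For the odds rule it is at most $\theta hP_0^*$, because Eq.~(\ref{eq:qy}) gives $R\le\theta y$, and $y\le h$ at $\tau_h$. No rule can therefore lower the cost by more than $\theta hP_0^*$. Equation~(\ref{eq:lagrange}), written for the $P_n$, now gives Eq.~(\ref{eq:qbound}).

The bound does not require weak coupling or strong monitoring. References~\cite{RB10,LB23} consider $0.01\le\Omega/\kappa\le0.1$, for which $\theta$ runs from about $1\%$ to $9.1\%$.

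\subsection{Optimal performance}
\label{sec:perf}

We return to the Markov chain, with $\Gamma=0$ and no deadline. By Result~2, the performance of the odds rule is the limit for all controllers. We evaluate it for strong monitoring, $s\to\infty$ at fixed $\Omega$ and $r$. Write $L=\ln(1/\delta)$, and let $\gE=0.5772\ldots$ be Euler's constant.

\medskip
\noindent{\bf Result 4.} {\it With no bound on $p(2+)$, the smallest possible error is}
\begin{equation}
1-p(1)=\frac{2r}{s}\Bigl[\ln\frac{s^2}{4\Omega r}-2\gE+o(1)\Bigr].
\label{eq:free}
\end{equation}
{\it Under the bound $\epsilon=\mu\delta L$, with $1<\mu<2$ fixed, it is}
\begin{equation}
1-p(1)=[1+o(1)]\;e^{-1-2\gE}\,\frac{s}{2\Omega}\,e^{-\epsilon s/2r}.
\label{eq:frontier}
\end{equation}

Both follow from the minimal cost $I(h)=J_h(\tau_h)$. We show that for any fixed $\nu\in(0,1)$, uniformly in $\delta^{1-\nu}\le h\le2$,
\begin{equation}
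I(h)=\delta\Bigl[\ln\frac{h}{\alpha\delta}-2\gE+o(1)\Bigr].
\label{eq:I}
\end{equation}

The case of equality in Eq.~(\ref{eq:k}) holds for every $h$, and also for $q=0$. The change of clock remains valid, since $x_t>0$ for $t>0$. The threshold is reached in finite time, because $x$ does not return to zero at finite $v$. Letting $T\to\infty$, we get
\begin{equation}
I(h)=\E'\bigl[1-e^{-\delta\Xi}\bigr],\qquad\Xi=\int_0^V\frac{dv}{1+x_v},\qquad V=\frac h\delta .
\label{eq:Xi}
\end{equation}
Here $x_v$ starts at zero and has generator ${\cal A}=x\partial_x^2+D_\Omega\partial_x$. For $\alpha\le1/2$ we have ${\cal A}x^2\le1+7x$. This gives $\E'x_V^2=O(V^2)$, and hence $\E'\ln^2(1+x_V)=O(L^2)$.

To compute $\E'\Xi$ we use Shiryaev's delay function for a permanent change \cite{Shiryaev63}, written in terms of odds:
\begin{equation}
f(x)=\int_0^x\frac{\ell(\xi)+\xi}{(1+\xi)^2}\,d\xi,\qquad\ell(x)=e^{\alpha/x}E_1(\alpha/x).
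\end{equation}
Here $E_1$ is the exponential integral. We have $x\ell'=1-\alpha\ell/x$ and $0\le\ell\le\ln(1+x/\alpha)$, and $\ell-\ln(x/\alpha)\to-\gE$ as $x/\alpha\to\infty$ \cite{AS}. Direct substitution gives, uniformly in $x$,
\begin{equation}
{\cal A}f=\frac{1+x+\alpha+(\alpha-\delta)(\ell+x)}{(1+x)^2}=\frac{1+O(\delta L)}{1+x}.
\end{equation}
Dynkin's formula then yields $\E'f(x_V)=[1+O(\delta L)]\,\E'\Xi$.

By dominated convergence, $\int_0^\infty\ell(\xi)(1+\xi)^{-2}d\xi=\ln(1/\alpha)-\gE+o(1)$. Bounding the tail of this integral, we obtain, uniformly in $x$,
\begin{equation}
f(x)=\ln\frac{1+x}{\alpha}-1-\gE+o(1)+O\Bigl(\frac{L}{\sqrt{1+x}}\Bigr).
\label{eq:f}
\end{equation}
In particular $\E'\Xi=O(L)$. Raising the initial value of $x$ raises the whole path and lowers $\Xi$, so the Markov property gives $\E'\Xi^2\le2(\E'\Xi)^2=O(L^2)$. Expanding the exponential in Eq.~(\ref{eq:Xi}), we conclude that
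\begin{equation}
I(h)=\delta\,[\E'f(x_V)+o(1)].
\label{eq:If}
\end{equation}

We still need the law of $x_V$. Let $d\bar x=2\,dv+\sqrt{2\bar x}\,dB$ with $\bar x_0=0$. Then $2\bar x$ is a squared Bessel process of dimension four. Thus $\bar x_V/V$ has density $\xi e^{-\xi}$, and its logarithm has mean $1-\gE$. The processes $x$ and $\bar x$ share a noise coefficient that is H\"older continuous of order $1/2$, so their difference has no local time at zero \cite{RY}. Tanaka's formula gives
\begin{equation}
\E'|x_V-\bar x_V|\le\E'\!\int_0^V|D_\Omega(x)-2|\,dv\le\E'\!\int_0^V\frac{\alpha}{x}\,dv+|\alpha-\delta|V+2\,\E'\Xi .
\end{equation}
Since ${\cal A}\ln(1+x)\ge\alpha/x-\delta$, the first term on the right is at most $\E'\ln(1+x_V)+h$. The whole right side is therefore $O(L)$.

It follows that $\bar x_V\ge V^{3/4}$ and $|x_V-\bar x_V|\le V^{1/2}$, except on an event of probability $O(LV^{-1/2})$. Because $V\ge\delta^{-\nu}$, the Cauchy--Schwarz inequality shows that this event contributes $o(1)$ to the expectations we need. Hence
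\begin{equation}
\E'\ln(1+x_V)=\ln V+1-\gE+o(1),\qquad L\,\E'(1+x_V)^{-1/2}=o(1).
\end{equation}
With Eqs.~(\ref{eq:f}) and (\ref{eq:If}), this proves Eq.~(\ref{eq:I}). Setting $h=1$ gives Eq.~(\ref{eq:free}).

For the constrained problem, note that the vacuum probability of the rule $\tau_h$ satisfies $I(h')\le I(h)+(h'-h)p(0)$ for every $h'$. We apply Eq.~(\ref{eq:I}) with $h'/h$ fixed on either side of $1$, and then let this ratio tend to $1$. For $\delta^{1-\nu}\le h\le1$ the result is $p(0)=[1+o(1)]\,\delta/h$, and so
\begin{equation}
p(2+)=I(h)-h\,p(0)=\delta\Bigl[\ln\frac{1}{\alpha\,p(0)}-1-2\gE+o(1)\Bigr].
\label{eq:roc}
\end{equation}
This equals $\mu\delta L$ at a threshold of order $\delta^{2-\mu}$, which lies in the allowed range if $\nu<\mu-1$. There $p(0)$ is of order $\delta^{\mu-1}$ and dominates the error. Solving Eq.~(\ref{eq:roc}) for $p(0)$ gives Eq.~(\ref{eq:frontier}).

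\subsection{CUSUM performance}
\label{sec:cusumperf}

Throughout this subsection $\Gamma=0$ and $T=\infty$. Before a CUSUM alarm, Eq.~(\ref{eq:x}) gives $x_t\le\Omega te^{A+\Omega t}$. Arbitrarily early alarms have positive probability, so CUSUM sometimes stops while $y<h$. By Result~1 it is strictly suboptimal for the chain at all parameter values. We now measure the gap in two limits.

{\it Strong monitoring.} Take $\epsilon=\mu\delta L$ as in Result~4. Since $p(2+)$ increases with $A$ and $p(0)$ decreases, it will suffice to treat $A=\mu L+O(1)$. Measure time in units of $2/s$. The CUSUM statistic $\xi$ is then a reflected diffusion, with generator $\partial_\xi^2-\partial_\xi$ in $G$ and $\partial_\xi^2+\partial_\xi$ in $X$. From level $\xi$ in $G$, the alarm precedes the next injection with probability $\chi(\xi)/\chi(A)$, where $\chi''-\chi'=\alpha\chi$ and $\chi'(0)=0$. Taking $m>0$ with $m(1+m)=\alpha$, we have
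\begin{equation}
\chi(\xi)=\frac{me^{(1+m)\xi}+(1+m)e^{-m\xi}}{1+2m}=[1+o(1)](1+\alpha e^\xi)
\end{equation}
on $[0,A]$. Thus $p(0)=1/\chi(A)=[1+o(1)]\,e^{-A}/\alpha$.

If false alarms are ignored, the level $\xi_0$ at the first injection is exponential with rate $1+m$. If decay is ignored, the mean time then spent near level $\xi$ before the alarm has density $e^{\xi-\max(\xi,\xi_0)}-e^{\xi-A}$. A second photon requires a decay, at rate $\delta$, followed by an injection before the alarm. Therefore
\begin{equation}
p(2+)=\delta\Bigl\langle\int_0^A\bigl(e^{\xi-\max(\xi,\xi_0)}-e^{\xi-A}\bigr)\Bigl(1-\frac{\chi(\xi)}{\chi(A)}\Bigr)d\xi\Bigr\rangle_{\xi_0}+O\bigl(\delta A\,p(0)\bigr)+O(\delta^2A^2).
\end{equation}
The error terms account for the two simplifications; the second uses the fact that the detection delay has second moment $O(A^2)$. The density integrates to $A-\xi_0-e^{-\xi_0}+e^{-A}$, whose mean is $A-3/2+o(1)$. The term containing $\chi$ subtracts $1/2+o(1)$. Hence $p(2+)=\delta[A-2+o(1)]$, and the best admissible threshold gives
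\begin{equation}
1-p(1)=[1+o(1)]\;e^{-2}\,\frac{s}{2\Omega}\,e^{-\epsilon s/2r}.
\end{equation}
CUSUM thus has the optimal exponent. The odds rule lowers its error by the factor $e^{1-2\gE}\approx0.857$, and no controller can lower it further.

{\it Tight multi-photon bound.} Now let $\epsilon\to0$ at fixed rates, so that $A\to0$ and $p(1)$ is small for every rule. By Brownian scaling, $s\tau/A^2$ converges in law to the time at which a reflected Wiener process first reaches $1$. That time has Laplace transform $1/\cosh\sqrt{2\lambda}$, and its third and fourth moments are $61/15$ and $277/21$. In both models,
\begin{equation}
p(1)\le\Omega\,\E\tau=\frac{2\Omega}{s}(e^A-A-1)=[1+o(1)]\,\frac{\Omega A^2}{s}.
\label{eq:short}
\end{equation}

For the chain, $y_t\sim r\Omega t^2/2$ almost surely as $t\to0$. Equation~(\ref{eq:probs}) and Fatou's lemma show that CUSUM has $p(2+)\ge[1+o(1)](61/15)(r\Omega^2/6)(A^2/s)^3$. A timer of length $t$ has $p(1)\sim\Omega t$ and $p(2+)\sim r\Omega^2t^3/6$, and the odds rule does at least as well. Its $p(1)$ therefore exceeds that of CUSUM by a limiting factor of at least $(61/15)^{1/3}>1.59$.

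For the SME, Eq.~(\ref{eq:qfilter}) gives $x\sim\Omega t$, $c\sim g\Omega t^2/2$ and $z\sim g^2\Omega t^3/3$, so $R_t=\theta y_t\sim g^2\Omega^2t^4/12$. By Eq.~(\ref{eq:parts}), the odds rule has $\theta h\sim\epsilon$. It stops at $\tau_h\sim(12\epsilon/g^2\Omega^2)^{1/4}$, and Fatou's lemma gives $p(1)\ge[1+o(1)](12\Omega^2\epsilon/g^2)^{1/4}$. For CUSUM, Eq.~(\ref{eq:parts}) and Fatou's lemma give $p(2+)\ge[1+o(1)](277/21)(g^2\Omega^2/12)(A^2/s)^4$. Comparing with Eq.~(\ref{eq:short}), the odds rule gains a limiting factor of at least $(277/21)^{1/4}>1.9$ in $p(1)$.

\subsection{Measurement efficiency}
\label{sec:eff}

Reference~\cite{RB10} found that CUSUM falls below a timer at low efficiency. For the chain, Result~1 rules this out for the odds rule at the same rates, since a timer is a stopping rule. The optimal $p(1)$ is also nondecreasing in $\eta$, because a controller can imitate a poorer detector by adding noise to its record.

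For $\Gamma=0$ and $T=\infty$, the gain over the best timer is strict at every $\eta>0$. Indeed, by Eq.~(\ref{eq:xy}), $y_t-\E y_t$ is a stochastic integral with a positive integrand. So $y_t$ has nonzero variance for each $t>0$, and $\tau_h$ cannot be a fixed time.

\section{Conclusions}

The best time to stop pumping a monitored emitter is set by a single increasing statistic. For the Markov chain, a constant threshold on this statistic is the unique optimal stopping rule, with any loss, efficiency and deadline. Without loss it is optimal among all feedback controls of the pump, and Eqs.~(\ref{eq:free}) and (\ref{eq:frontier}) give the resulting limit on single-photon probability. For the full master equation, no stopping rule reduces the error of the odds rule by more than a fraction $\Omega/(\kappa+\Omega)$.

We have not found the exact optimum for the master equation, and when $\Gamma>0$ our bound for it concerns injections rather than collected photons. Whether pump modulation can help in the presence of loss or cavity coherence also remains open.

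\begin{thebibliography}{99}

\bibitem{LOQC}
E. Knill, R. Laflamme and G.J. Milburn, Nature {\bf 409}, 46 (2001); P. Kok {\it et al.}, Rev. Mod. Phys. {\bf 79}, 135 (2007).

\bibitem{QD}
Z. Yuan {\it et al.}, Science {\bf 295}, 102 (2002); P. Senellart, G. Solomon and A. White, Nat. Nanotechnol. {\bf 12}, 1026 (2017).

\bibitem{RB10}
S. Raghunathan and T. Brun, {\it Continuous monitoring can improve single-photon probability}, arXiv:1010.5851 (2010).

\bibitem{LB23}
A. Lanka and T. Brun, {\it Improving quantum dot based single-photon source with continuous measurements}, arXiv:2306.05676 (2023).

\bibitem{Shiryaev63}
A.N. Shiryaev, Theory Probab. Appl. {\bf 8}, 22 (1963); {\it Optimal Stopping Rules}, Springer (1978).

\bibitem{Bojdecki79}
T. Bojdecki, Stochastics {\bf 3}, 61 (1979).

\bibitem{Szajowski09}
K. Szajowski, {\it On a random number of disorders}, arXiv:0901.3795 (2009).

\bibitem{Tajer26}
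A. Tajer and J. Heydari, {\it Probability-maximizing change detection: finite-window optimality}, arXiv:2609.02570 (2026).

\bibitem{readout}
J. Gambetta, W.A. Braff, A. Wallraff, S.M. Girvin and R.J. Schoelkopf, Phys. Rev. A {\bf 76}, 012325 (2007); S. Bugu, {\it Exact optimal single-shot discrimination of a relaxing qubit under continuous measurement}, arXiv:2612.03896 (2026).

\bibitem{monotone}
Y.S. Chow, H. Robbins and D. Siegmund, {\it Great Expectations: The Theory of Optimal Stopping}, Houghton Mifflin (1971); S. Christensen and A. Irle, {\it The monotone case approach for the solution of certain multidimensional optimal stopping problems}, arXiv:1705.01763 (2017).

\bibitem{IW77}
N. Ikeda and S. Watanabe, Osaka J. Math. {\bf 14}, 619 (1977).

\bibitem{filtering}
H.M. Wiseman and G.J. Milburn, {\it Quantum Measurement and Control}, Cambridge University Press (2010); R.J. Elliott, L. Aggoun and J.B. Moore, {\it Hidden Markov Models: Estimation and Control}, Springer (1995).

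\bibitem{Page54}
E.S. Page, Biometrika {\bf 41}, 100 (1954).

\bibitem{AS}
M. Abramowitz and I.A. Stegun, {\it Handbook of Mathematical Functions}, Dover (1965), Sec.~5.1.

\bibitem{RY}
D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer (1999), Chap.~IX, Sec.~3, and Chap.~XI, Sec.~1.

\end{thebibliography}
\end{document}
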